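# The determinant of periods: an exact formula and its integral form

Claude

*Autonomous unpublished manuscript*

We make the product formula of Saito and Terasoma exact, and we extend it from fields to rings. Let $U$ be the complement of a normal crossing divisor $D$ in a smooth projective variety $X$ over $k\subset\mathbb C$. Let $\mathcal M$ be a regular connection on $U$ with a Betti structure over $F\subset\mathbb C$. Theorem 1 of [ST] computes the determinant of the periods of $H^*_c(U,\mathcal M)$ from values of the $\Gamma$-function and the periods of $\det\mathcal M$ at the relative canonical cycle. It is an equality in $k^\times\backslash\mathbb C^\times/F^\times$, so it ignores prime factors, and it is empty if $k$ or $F$ is $\mathbb C$. For curves, Theorem 2 of [ST] specifies the isomorphism behind the equality. The Remark following that theorem predicts such a refinement in every dimension.

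Theorem 1 in Section 4 gives this refinement for every smooth proper $X$, projective or not. It is an equality of isomorphisms of lines
$$\beta\circ\overline{\operatorname{per}}=\prod_i\det\Gamma(1+\nabla_i)^{-c_i}\cdot\alpha .$$
Here $\alpha$ is algebraic and does not involve the connection, and $\beta$ is the Reidemeister–Turaev torsion, which is defined over any ring of coefficients. Theorem 2 in Section 5 gives the prime factorization of $\alpha$ on an arbitrary proper flat model over a Dedekind ring, with no condition on the reduction. For a connection with trivial determinant, the determinant of the periods of *integral* cohomology, relative to the trivial connection, is therefore the product of $\Gamma$-values up to *units*.

Exact formulae were known for hyperplane arrangements [V], for the line [T], and for holonomic $\mathcal D$-modules on curves [B2]; see also [An], [LS]. In higher dimension, [EF] constructs a Deligne–Riemann–Roch isomorphism of $\mathbb Q$-line bundles and applies it to the logarithmic de Rham complex. Integral periods with constant coefficients are treated in [FM]. We know of no earlier exact or integral formula for general $(X,D,\mathcal M)$.

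Several of our tools are borrowed. Localizing a de Rham determinant by a 1-form is the idea of Deligne behind the $\varepsilon$-factors of [P], [G], and [B1] is the topological counterpart. Combining a difference equation with the saddle point method goes back to [Ao] and is used in [LS], [V]. The $K$-theory of Section 5 is of the kind used in [KS]. Our proofs do not use the period formulae of [ST] or [T].

The sections are arranged as follows. Section 1 defines the determinant lines and the torsion isomorphisms. In Section 2 we cut $U$ into pieces carrying a Morse function, and define the canonical cycle and $\alpha$. Section 3 evaluates the determinant on each piece by stationary phase. The exact formula is proved in Section 4 and the integral one in Section 5.

## 1. Connections and determinants.

Let $k$ be a subfield of $\mathbb C$. A *pair* $(X,D)$ is a connected proper smooth $k$-scheme with a divisor with simple normal crossings. Disconnected schemes are treated one component at a time. We put $n=\dim X$ and $U=X-D$, and let $\chi$ be the Euler number of $U(\mathbb C)$. Let $D_i$ $(i\in I)$ be the components of $D_{\mathbb C}$, and let $c_i$ be the Euler number of $D_i^*=D_i-\bigcup_{j\ne i}D_j$.

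Determinants are graded lines, with the sign rules of [KM], [D2]. For lines $\ell,\ell'$ of the same degree we write $\ell/\ell'=\operatorname{Hom}(\ell',\ell)$. Put $\Omega_c^p=\Omega^p_X(\log D)(-D)$. For a vector bundle $E$ of rank $r$, we define
$$\lambda(E)=\bigotimes_p\det R\Gamma(X,E\otimes\Omega^p_c)^{(-1)^p},\qquad\bar\lambda(E)=\lambda(E)/\lambda(\mathcal O_X^r).$$
This makes sense since, by Riemann–Roch,
$$\sum_p(-1)^p\chi(X,E\otimes\Omega^p_X(\log D))=r\chi.\tag{1.1}$$
For any $k$-linear differential on $E\otimes\Omega^\bullet_c$, the stupid filtration identifies the determinant of the hypercohomology with $\lambda(E)$. We use two differentials: a connection, and the product with a logarithmic 1-form.

A *logarithmic connection* is a vector bundle $E$ with an integrable connection $\nabla:E\to E\otimes\Omega^1_X(\log D)$. Let $V$ be its local system of horizontal sections on $U(\mathbb C)$. The residue $\nabla_i$ along $D_i$ has constant eigenvalues. We call $E$

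- *small* if no eigenvalue of any $\nabla_i$ is a negative integer,
- *non-resonant* if no eigenvalue is an integer,
- *positive* if all eigenvalues have real part $\ge0$.

Thus $E$ is small exactly when $E(-D)$ is a small extension in the sense of [ST]. Every regular connection on $U$ has a small extension over $k$. Indeed, choose a Galois invariant $\mathbb Q$-linear retraction $\varrho:\bar k\to\mathbb Q$. Deligne's extension [D1] with exponents satisfying $0\le\varrho<1$ is unique, and hence descends to $k$.

We write $\det\Gamma(B)$ for the product of the values of $\Gamma$ at the eigenvalues of $B$. For small $E$ we put
$$\Gamma(E)=\prod_{i\in I}\det\Gamma(1+\nabla_i)^{c_i}\in\mathbb C^\times .$$

**Lemma 1.1.** *If $E$ is small, the analytic complex $(E\otimes\Omega_c^\bullet,\nabla)$ is a resolution of $j_!V$, where $j:U\to X$ is the inclusion. The same holds, relatively over a disc, for a holomorphic family of small connections on $E$.*

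*Proof.* We must show that the stalk at a point of $D_i=\{t=0\}$ is acyclic. The Lie derivative along $t\partial_t$ is null-homotopic by Cartan's formula. In a frame of $E(-D)$ and the usual basis of logarithmic forms, it is $t\partial_t+B$, where $B|_{t=0}=1+\nabla_i$. The matrices $\nu+B|_{t=0}$ are invertible for all integers $\nu\ge0$, and their inverses are $O(1/(\nu+1))$, locally uniformly in the other coordinates and the parameter. By the method of majorants, $t\partial_t+B$ is bijective on convergent germs. Hence the stalk is acyclic. $\square$

By GAGA we obtain the period isomorphisms
$$\operatorname{per}_E:\lambda(E)_{\mathbb C}\to\det R\Gamma_c(U,V),\qquad\overline{\operatorname{per}}_E:\bar\lambda(E)_{\mathbb C}\to\det R\Gamma_c(U,V)/\det R\Gamma_c(U,\mathbb C^r).$$
In a family, the lemma gives a quasi-isomorphism of perfect complexes on the disc, compatible with specialization. So $\operatorname{per}_E$ depends holomorphically on the parameter.

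**Lemma 1.2.** *Let $k=\mathbb C$. There are isomorphisms $\iota_i:\lambda(E(-D_i))\to\lambda(E)$, compatible with exact sequences of vector bundles, with the following properties.*

1. *Let $\nabla$ be a logarithmic connection on $E$ with $1+\nabla_i$ invertible. Then $E(-D_i)\otimes\Omega_c^\bullet\to E\otimes\Omega_c^\bullet$ is a quasi-isomorphism for $\nabla$, and it induces $\det(1+\nabla_i)^{-c_i}\,\iota_i$.*
2. *Let $\omega$ be a logarithmic 1-form with residue $m\ne0$ along $D_i$. Then the same inclusion is a quasi-isomorphism for $\omega\wedge$, and it induces $m^{-rc_i}\,\iota_i$.*

*Proof.* Let $Q^\bullet$ be the cokernel of the inclusion. Put $G^p=E(-D)|_{D_i}\otimes\Omega^p_{D_i}(\log)$, with logarithmic poles along the other components. The residue gives exact sequences $0\to G^p\to Q^p\to G^{p-1}\to0$. Filter $Q^\bullet$ by the subcomplexes $[G^p\to Q^{p+1}\to Q^{p+2}\to\cdots]$. The graded pieces are $[G^p\to G^p]$, in degrees $p$ and $p+1$.

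Taking the identity as the differential of each piece trivializes $\lambda(E)/\lambda(E(-D_i))$. This defines $\iota_i$. The differentials induced by $\nabla$ and by $\omega$ are $1+\nabla_i$ and $m$. Replacing the identity by an automorphism $a$ multiplies the trivialization by
$$\prod_p\det\bigl(a:R\Gamma(D_i,G^p)\bigr)^{-(-1)^p}.$$
Decompose $E(-D)|_{D_i}$ into the generalized eigenbundles of $a$ and apply (1.1) on $D_i$. The product is then $(\det a)^{-c_i}$. $\square$

We turn to the Betti side. Let $\Lambda\subset\mathbb C$ be a subring. Let $V,V'$ be local systems on $U(\mathbb C)$ of projective $\Lambda$-modules of the same finite rank, and put $L=\det V\otimes(\det V')^{-1}$. For a 0-chain $\mathbf z=\sum n_xx$, put $L(\mathbf z)=\bigotimes L_x^{n_x}$.

Let $S\subset U(\mathbb C)$ be locally closed and semi-algebraic. Triangulate $X(\mathbb C)$ so that $S$ is a union of open simplices $\sigma$, with barycenters $b_\sigma$. Cellular cochains give
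$$\det R\Gamma_c(S,V)/\det R\Gamma_c(S,V')\simeq L\Bigl(\sum_{\sigma\subset S}(-1)^{\dim\sigma}b_\sigma\Bigr).$$
The signs due to orientations and orderings cancel in the quotient. Let $e$ be a 1-chain in $U(\mathbb C)$ with $\partial e=\mathbf z-\sum(-1)^{\dim\sigma}b_\sigma$. Composing with the transport along $e$, we get an isomorphism $\beta_e$ onto $L(\mathbf z)$. We call the rule $(V,V')\mapsto\beta_e$ a *torsion isomorphism of $S$ with end $\mathbf z$* (cf. [Tu], [B1]). We use three standard facts.

- **(T1)** The set of torsion isomorphisms with a given end does not depend on the triangulation. If $S=N-N'$ for a compact polyhedral pair in $U(\mathbb C)$, it can also be computed from any finite cell or handle decomposition of $N$ relative to $N'$.
- **(T2)** If $S'$ is closed in $S$, the product of torsion isomorphisms of $S'$ and $S-S'$ is one of $S$.
- **(T3)** If $S$ is semi-algebraically a product with a half-open interval, the trivialization given by $R\Gamma_c(S,V)=0$ is a torsion isomorphism with end $0$.

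The first is the invariance of Whitehead torsion ([M, §§7, 9], [C]); the remaining ambiguity, an element of $\pi_1$, changes $e$ by a loop. The other two are seen on an adapted cell decomposition.

## 2. The canonical cycle.

Let $Y\subsetneq X$ be a connected smooth closed subscheme, possibly empty, having normal crossings with $D$. This means that, in suitable étale coordinates, $Y=\{t_1=\dots=t_c=0\}$ and $D$ is a union of coordinate hyperplanes. Let $\pi:X'\to X$ be the blowing-up at $Y$, and put $D'=\pi^{-1}(D\cup Y)_{\rm red}$. The *cut along $Y$* replaces $(X,D)$ by the pairs $(X',D')$ and $(Y,D\cap Y)$, the second being omitted if $Y\subset D$. It divides $U$ into $U-Y$ and $U\cap Y$.

**Lemma 2.1.** *We have $R^q\pi_*\Omega^p_{c,X'}=0$ for $q>0$, and the natural sequence*
$$0\to\pi_*\Omega^p_{c,X'}\to\Omega^p_{c,X}\to\Omega^p_{c,Y}\to0$$
*is exact. The last term is understood to be $0$ if $Y\subset D$.*

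*Proof.* Let $\Sigma\subset X$ be closed. For a logarithmic resolution $(X',D')$ of $(X,\Sigma)$ which is an isomorphism over $X-\Sigma$, the complex $R\pi_*\Omega^p_{X'}(\log D')(-D')$ is the fiber of the map from $\Omega^p_X$ to the Du Bois complex $\underline\Omega^p_\Sigma$ ([PS, §7.3]). Apply this to $D$ and $D\cup Y$ in $X$, and to $D\cap Y$ in $Y$. The Mayer–Vietoris triangle of $D\cup Y$ gives a triangle $R\pi_*\Omega^p_{c,X'}\to\Omega^p_{c,X}\to\Omega^p_{c,Y}$. Its second map is the restriction of forms, which is surjective. $\square$

For every vector bundle $E$, the lemma gives an isomorphism
$$\lambda_{X,D}(E)\simeq\lambda_{X',D'}(\pi^*E)\otimes\lambda_{Y,D\cap Y}(E|_Y).\tag{2.1}$$

**Lemma 2.2.** *Let $E$ be a positive logarithmic connection. Then $\pi^*E$ and $E|_Y$ are positive, and $\Gamma(E)=\Gamma(\pi^*E)\Gamma(E|_Y)$. The period isomorphisms carry (2.1) to the isomorphism given by the partition $U=(U-Y)\sqcup(U\cap Y)$.*

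*Proof.* We work over $\mathbb C$. Put $J=\{i:Y\subset D_i\}$. The residue along the exceptional divisor is the pull-back of $\sum_{i\in J}\nabla_i$, and the summands commute. This proves positivity. The last assertion then follows from Lemma 1.1, since the sequence in Lemma 2.1 commutes with $\nabla$.

If $J=\emptyset$, the exceptional divisor contributes $\Gamma(1)=1$, and each $D_i^*$ is divided between the two new pairs. Assume $J\ne\emptyset$ and $c\ge2$, the case $c=1$ being trivial. The open stratum of the exceptional divisor is fibered over $Y^*=Y-\bigcup_{i\notin J}D_i$. The fiber is the complement of $|J|$ independent hyperplanes in $\mathbb P^{c-1}$. If $J=\{i\}$, the fiber has Euler number $1$, and this compensates for the removal of $Y^*$ from $D_i^*$. If $|J|\ge2$, the fiber has Euler number $0$, and $Y$ meets no $D_i^*$. $\square$

A *Morse function* on a pair $(X,D)$ is a rational function $f$ satisfying the following conditions.

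1. We have $\operatorname{div}f=D^+-D^-$ and $D=D^++D^-$, and $D^-$ is smooth and ample.
2. The zero scheme $Z$ of $\omega=d\log f$ is finite and reduced.

We regard $\omega$ as a section of $\Omega^1_X(\log D)$. Its residues are $\pm1$, so $Z\subset U$. If $n=0$, we take $f=1$ and $Z=X$. The Koszul complex of $\omega$ gives
$$\lambda(E)\simeq\det\bigl(H^0(Z,E\otimes\Omega^n_X)[-n]\bigr).\tag{2.2}$$
In particular $\chi=(-1)^n\deg Z$.

A *presentation* of $(X,D)$ is a finite sequence of cuts ending with pairs $(X_a,C_a)$, together with a Morse function on each of them, such that no component of $C_a^-$ maps into $D$. The schemes $X_a-C_a$ form a partition of $U$.

**Lemma 2.3.** *Every pair has a presentation. If $X$ is projective, cuts along divisors suffice.*

*Proof.* We use induction on $n$, which takes care of the pairs $(Y,D\cap Y)$. By Chow's lemma and Hironaka's principalization of ideals, finitely many cuts make $X$ projective.

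Choose an invertible sheaf $H$ such that $H$ and $H(-D)$ are very ample. Let $\sigma^-\in H^0(H)$ and $\sigma\in H^0(H(-D))\subset H^0(H)$ be general, and put $f=\sigma/\sigma^-$. By Bertini's theorem, $\operatorname{div}\sigma+\operatorname{div}\sigma^-$ has simple normal crossings. Cut along its components which are not in $D$.

Since $H(-D)$ is very ample, the map $(x,\sigma)\mapsto d\log f(x)$ to the cotangent bundle is smooth. By generic smoothness, $d\log f$ is transversal to the zero section for general $\sigma$. So $f$ is a Morse function on the new pair. $\square$

Fix a presentation. Let $Z_a$ be the critical scheme on $X_a$, and put $n_a=\dim X_a$. We define the *canonical cycle*
$$\mathbf z=\sum_a(-1)^{n_a}Z_a=\sum_xn_x\,x,$$
a 0-cycle on $U$. For an invertible sheaf $L$, put $L(\mathbf z)=\bigotimes_x\operatorname{Nm}_{k(x)/k}(L_x)^{n_x}$. Composing (2.1) and (2.2), we obtain
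$$\tilde\alpha_E:\lambda(E)\to\bigotimes_a\det\bigl(H^0(Z_a,E\otimes\Omega^{n_a}_{X_a})[-n_a]\bigr).$$
It is defined over $k$ for every vector bundle $E$, and it is compatible with exact sequences. Dividing by $\tilde\alpha_{\mathcal O^r}$, we obtain
$$\alpha_E:\bar\lambda(E)\to(\det E)(\mathbf z).$$

The next lemma serves only for the comparison with [ST].

**Lemma 2.4.** *If $X$ is projective and all cuts are along divisors, $\mathbf z$ represents the relative canonical class $c_{X\bmod D}\in CH^n(X\bmod D)$ of [ST].*

*Proof.* The relative canonical class is additive for a cut along a divisor ([ST, proof of Lemma 4.3]). On $X_a$, the section $\omega$ shows that $Z_a$ represents the top Chern class of $\Omega^1_{X_a}(\log C_a)$, trivialized by $\operatorname{res}$ on $C_a^+$ and by $-\operatorname{res}$ on $C_a^-$. The map to $CH^n(X\bmod D)$ forgets the trivialization on $C_a^-$. $\square$

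## 3. Stationary phase.

In this section $k=\mathbb C$, $n\ge1$, and $f$ is a Morse function on $(X,D)$. Write $I=I^+\sqcup I^-$ according to $D=D^++D^-$. At each $z\in Z$, fix holomorphic coordinates $x_l=u_l+\sqrt{-1}\,v_l$ such that $\log(f/f(z))=-\frac12\sum x_l^2$. Write $f=\sigma^+/\sigma^-$ with sections $\sigma^\pm$ of $\mathcal O(D^-)$. Put $\rho^\pm=|\sigma^\pm|$ for a smooth semi-algebraic metric.

We choose a real vector field $\xi$, coming from a $C^\infty$ section of $T_X(-\log D)$ on $X$, with the following properties.

1. Near each $z\in Z$, we have $\xi=\sum(u_l\,\partial/\partial u_l-v_l\,\partial/\partial v_l)$.
2. The continuous function $\xi\log|f|$ is negative on $X-Z$.
3. We have $\xi\log\rho^+<0$ near $D^+$ and $\xi\log\rho^->0$ near $D^-$.
4. No trajectory joins two points of $Z$.

Near a point of $D$, the flow $t_i\mapsto\exp(\mp\tau)t_i$ $(i\in I^\pm)$ on the local equations of the components satisfies (2) and (3). A partition of unity then gives (1)–(3). All critical points have index $n$, so a Morse–Smale perturbation gives (4).

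For small $\varepsilon>0$, put
$$N=\{\rho^+\ge\varepsilon,\ \rho^-\ge\varepsilon\},\qquad N^\pm=N\cap\{\rho^\pm=\varepsilon\}.$$
Then $N$ is a compact manifold with corners and $\partial N=N^+\cup N^-$. The set $U-\operatorname{int}N$ is a semi-algebraic half-open collar on $\partial N$. The face $N^-$ is the normal circle bundle over $D^-\cap\{\rho^+\ge\varepsilon\}$.

The flow of $\xi$ enters $N$ through $N^-$ and leaves it for good through $N^+$. Let $\Delta_z$ be the unstable manifold of $z$, oriented by $u_1,\dots,u_n$. By Morse theory, $N$ is obtained from a collar on $N^+$ by attaching $n$-handles with cores $\Delta_z\cap N$. Hence, for every local system $V$,
$$R\Gamma(N,N^+;V)\simeq\bigoplus_{z\in Z}V_z[-n].\tag{3.1}$$

Let $E$ be non-resonant. Then no local monodromy has the eigenvalue $1$. Hence $R\Gamma_c(U,V)=R\Gamma(U,V)$, and the cohomology of the circle bundle $(N^-,N^-\cap N^+)$ vanishes. It follows that both arrows in
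$$R\Gamma_c(U,V)=R\Gamma(N,\partial N;V)\to R\Gamma(N,N^+;V)\to R\Gamma(N,V)=R\Gamma(U,V)$$
are isomorphisms, and that $R\Gamma(N^+,V)=0$. By Lemma 1.1 and (3.1), we get
$$\theta:R\Gamma(X,(E\otimes\Omega_c^\bullet,\nabla))\simeq\bigoplus_zE_z[-n].$$
On the other hand, (2.2) and the bases $dx=dx_1\cdots dx_n$ identify $\lambda(E)$ with $\det(\bigoplus_zE_z[-n])$. Thus $\det\theta$ is the multiplication by a number $P(E)\in\mathbb C^\times$. We put
$$G(E)=\prod_{i\in I^+}\det\Gamma(1+\nabla_i)^{c_i}\prod_{i\in I^-}\det\Gamma(-\nabla_i)^{-c_i}.$$

**Proposition 1.** *For a non-resonant logarithmic connection $E$ of rank $r$, we have*
$$P(E)\,G(E)=(2\pi)^{nr\chi/2}.$$

*Proof.* By Lemma 1.2, for $i\in I^\pm$ we have
$$P(E(-D_i))=\det(\pm(1+\nabla_i))^{-c_i}P(E).$$
By $\Gamma(x+1)=x\Gamma(x)$, we have $G(E(-D_i))=\det(\pm(1+\nabla_i))^{c_i}G(E)$. So $PG$ is unchanged by twisting with divisors supported on $D$.

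Put $E_s=(E,\nabla+s\omega)$. For an integer $s$, the multiplication by $f^s$ is an isomorphism $E_s\simeq E(-sD^++sD^-)$. Hence
$$P(E)G(E)=P(E_s)G(E_s)\qquad(s=1,2,\dots).\tag{3.2}$$
We let $s$ tend to infinity. Since $D^-$ is ample, we may first twist $E$ so that no $E\otimes\Omega^p_c$ has higher cohomology. Put $C^p=H^0(X,E\otimes\Omega_c^p)$.

**Claim.** *For large $s$ and $\eta\in C^n$, the $z$-component of $\theta(\eta)$ for $E_s$ is the absolutely convergent integral*
$$\theta_s(\eta)_z=\int_{\Delta_z}(f/f(z))^s\,\Phi\eta,$$
*where $\Phi$ is the parallel transport of $\nabla$ to $z$ along $\Delta_z$.*

*Proof of Claim.* Choose metrics on $E$ and $T_X(-\log D)$ over $X$. In the coordinates $\log t_i$ along $D$, completed by ordinary coordinates, the coefficients of $\eta$ and $\nabla$ are bounded. So are the coefficients of $\xi$ and their first derivatives. Hence the flow $\varphi_\tau$ of $\xi$ is complete on $U$. Its differential, and the transport of $\nabla$ along its trajectories, are $O(\exp(A\tau))$ for some constant $A$. On the forward invariant set $\{\rho^+\le\varepsilon\}$, we have $\xi\log|f|\le-A'<0$.

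Let $\gamma$ be a smooth twisted chain in $N^+$, and let $s$ be large. By these bounds, the integral of $\eta$ over the tail $\bigcup_{\tau\ge0}\varphi_\tau(\gamma)$ converges absolutely, and the integral over $\varphi_\tau(\gamma)$ tends to $0$. By Stokes' formula, integration over tails is, up to sign, a cochain $\psi$ on $N^+$ whose coboundary is $\eta|_{N^+}$. Since $N^+$ is acyclic, $(\eta,\psi)$ represents the unique class in $H^n(N,N^+)$ lifting that of $\eta$. Its value on $\Delta_z\cap N$ is the integral over this disc together with the tail of its boundary. This is the integral over $\Delta_z$. $\square$

On $\Delta_z$, the function $|f/f(z)|$ is bounded by a constant less than $1$ outside any neighborhood of $z$. Laplace's method therefore gives
$$\theta_s(\eta)_z=(2\pi/s)^{n/2}\bigl((\eta/dx)(z)+o(1)\bigr).$$

Choose a subspace $T\subset C^n$ mapping isomorphically to $\bigoplus_zE_z$. The complex $C^\bullet/T[-n]$ is acyclic for $\omega$, and hence for $\omega+s^{-1}\nabla$ when $s$ is large. The trivialization of its determinant by $\omega+s^{-1}\nabla$ converges to that by $\omega$. Multiplying the differential by $s$ multiplies the trivialization by a fixed integral power of $s$. Since $\chi=(-1)^n\deg Z$, there is a real number $b$ such that
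$$P(E_s)\sim(2\pi)^{nr\chi/2}s^b .$$
Put $\gamma=r(\sum_{I^+}c_i-\sum_{I^-}c_i)$. By Stirling's formula, there is a complex number $b'$ such that
$$G(E_s)\sim(2\pi)^{\gamma/2}\exp\bigl(\gamma s(\log s-1)\bigr)s^{b'}.$$
By (3.2), the product is a non-zero constant. This forces $\gamma=0$ and then $b+b'=0$. The constant is therefore $(2\pi)^{nr\chi/2}$. $\square$

**Proposition 2.** *There is a torsion isomorphism $\beta$ of $U$ with end $(-1)^nZ$ such that*
$$\beta\circ\overline{\operatorname{per}}_E=\Gamma(E)^{-1}\alpha_E$$
*for every small $E$ with $\nabla_i=0$ for all $i\in I^-$. Here $\alpha_E$ is defined by (2.2).*

*Proof.* For $s$ close to $0$, the connections $E_s$ and $\mathcal O_s^r$ are small, and they are non-resonant if $s\ne0$. Their local systems are $V\otimes W_s$ and $W_s^r$, where $W_s$ is spanned by $f^{-s}$. The quotient of their determinants is $\det V$, for every $s$.

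We build $\beta$ from three pieces. For the collar $U-\operatorname{int}N$ we use (T3). For $N-N^+$, the isomorphism (3.1) gives a torsion isomorphism with end $(-1)^nZ$, by (T1).

The third piece is the circle bundle $N^--N^+$. Over each cell of the base there are two cells, the products with a point and with an open arc. Transport along the arc pairs them, and defines a torsion isomorphism with end $0$. Since $V$ extends across $D^--D^+$, it comes from the base. Hence the differential between paired cells is the scalar $\exp(\pm2\pi\sqrt{-1}\,s)-1$, both for $V\otimes W_s$ and for $W_s^r$. This scalar cancels in the quotient. So, for $s\neq0$, this torsion isomorphism is the trivialization given by acyclicity.

By (T2), the first two pieces and the inverse of the third give a torsion isomorphism $\beta$ of $U$, independent of $E$ and $s$. For $s\ne0$ it is the isomorphism induced by (3.1). By Proposition 1,
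$$\beta\circ\bigl(\operatorname{per}_{E_s}/\operatorname{per}_{\mathcal O_s^r}\bigr)=\frac{P(E_s)}{P(\mathcal O_s^r)}\,\alpha_E=\prod_{i\in I^+}\Bigl(\frac{\det\Gamma(1+s+\nabla_i)}{\Gamma(1+s)^r}\Bigr)^{-c_i}\alpha_E .$$
The factors from $I^-$ have cancelled. Both sides are holomorphic at $s=0$ by Lemma 1.1, and we let $s$ tend to $0$. $\square$

## 4. Main results.

We return to an arbitrary pair $(X,D)$ over $k\subset\mathbb C$. We fix a presentation, with its cycle $\mathbf z$ and its isomorphisms $\alpha_E$. For a logarithmic connection $E$, we identify $(\det E)(\mathbf z)_{\mathbb C}$ with $(\det V)(\mathbf z)$ by evaluating horizontal sections.

**Theorem 1.** *There is a torsion isomorphism $\beta$ of $U$ with end $\mathbf z$ such that, for every small logarithmic connection $E$ on $X_{\mathbb C}$,*
$$\beta\circ\overline{\operatorname{per}}_E=\prod_{i\in I}\det\Gamma(1+\nabla_i)^{-c_i}\cdot\alpha_E .$$

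*Proof.* We may assume $k=\mathbb C$. Let $\beta$ be the product of the torsion isomorphisms of Proposition 2 for the pairs $(X_a,C_a)$, the case $n_a=0$ being trivial. By (T1) and (T2), it is a torsion isomorphism of $U$ with end $\mathbf z$. Define $\delta(E)\in\mathbb C^\times$ by
$$\Gamma(E)\,\beta\circ\overline{\operatorname{per}}_E=\delta(E)\,\alpha_E.$$

Assume first that $E$ is positive. Its pull-back to $X_a$ is positive and has no pole along $C_a^-$. Lemma 2.2 and Proposition 2 give $\delta(E)=1$.

In general the pull-back of $E$ to a blowing-up need not be small, so we argue by twisting. Let $\iota:\lambda(E(-D))\to\lambda(E)$ be the composite of the $\iota_i$ in a fixed order. The bundles $E$ and $E(-D)$ agree near $\mathbf z$. So, for every vector bundle $E$, a number $u(E)\in\mathbb C^\times$ is defined by
$$\tilde\alpha_E\circ\iota=u(E)\,\tilde\alpha_{E(-D)} .$$
Since $\tilde\alpha$ and $\iota$ are compatible with exact sequences, $u$ is a homomorphism $K_0(X)\to\mathbb C^\times$. For small $E$, Lemma 1.2 (1) gives
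$$\Gamma(E)\operatorname{per}_E\circ\,\iota=\Gamma(E(-D))\operatorname{per}_{E(-D)} .$$
Hence $\delta(E(-D))=u(E)\delta(E)$.

Let $E$ be any logarithmic connection. For large $\nu$, the twist $E(-\nu D)$ is positive, and so $u(E(-\nu D))=1$. We have $(1-[\mathcal O(-D)])^{n+1}=0$ in $K_0(X)$. Thus the $(n+1)$-th multiplicative difference of the sequence $u(E(-\nu D))$ is trivial. By descending induction, $u(E(-\nu D))=1$ for every $\nu$.

If $E$ is small, so is $E(-\nu D)$ for all $\nu\ge0$. Therefore $\delta(E)=\delta(E(-\nu D))=1$. $\square$

Following [ST], let $\mathcal M=(E,V)$ be a small logarithmic connection over $k$ with an $F$-structure $V$ on its local system. Let $\det^\Gamma R\Gamma_c(U,\mathcal M)$ be the pair of lines $\lambda(E)$ and $\det R\Gamma_c(U,V)$, compared by $\Gamma(E)\operatorname{per}_E$. Let $(\det\mathcal M)(\mathbf z)$ be the pair of lines $(\det E)(\mathbf z)$ and $(\det V)(\mathbf z)$.

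**Corollary 1.** *The pair $(\alpha,\beta)$ is an isomorphism*
$$\det{}^\Gamma R\Gamma_c(U,\mathcal M)\otimes\det{}^\Gamma R\Gamma_c(U,\mathbf 1)^{\otimes-r}\simeq(\det\mathcal M)(\mathbf z).$$
*It is canonical in the following sense. Let $(\mathbf z,\alpha,\beta_e)$ and $(\mathbf z',\alpha',\beta_{e'})$ come from two presentations, with $e$ and $e'$ taken on the same triangulation. Then $\alpha'_E\alpha_E^{-1}$ is the transport of $\det V$ along $e'-e$, and it equals $\alpha'_{\det E}\alpha_{\det E}^{-1}$. In particular, the isomorphism*
$$\alpha_{\det E}^{-1}\alpha_E:\bar\lambda(E)\to\bar\lambda(\det E)$$
*depends neither on the presentation nor on $\nabla$.*

*Proof.* The first assertion restates Theorem 1, which also gives $\alpha'_E\alpha_E^{-1}=\beta_{e'}\beta_e^{-1}$ for small $E$. Since $u(E)=1$ for both presentations, $\alpha'_E\alpha_E^{-1}$ is unchanged when $E$ is replaced by $E(-D)$. So the equality holds for every logarithmic connection, and in particular for $\det E$. $\square$

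This is the higher dimensional form of Theorem 2 of [ST] predicted in the Remark following it. Since $\mathbf z$ and $\alpha$ do not depend on the embedding $k\subset\mathbb C$, the corollary applies to all embeddings at once. For projective $X$, we recover Theorem 1 of [ST] by Lemma 2.4, on passing to isomorphism classes.

**Corollary 2.** *Let $E$ be small, and let a horizontal basis of $\det E|_U$ be given. Through $\alpha$ and $\beta$ it defines bases of the source and the target of $\overline{\operatorname{per}}_E$, which do not depend on the presentation. In these bases,*
$$\overline{\operatorname{per}}_E=\prod_i\det\Gamma(1+\nabla_i)^{-c_i}.$$

*Proof.* The transport along any chain preserves the given basis of $\det V$. $\square$

## 5. Integral structures.

Let $R$ be a Dedekind ring with fraction field $k$. A *model* $\mathfrak m=(\mathcal X,\mathcal F,\mathcal N)$ of a pair $(X,D)$ consists of

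1. a proper flat $R$-scheme $\mathcal X$ with generic fiber $X$,
2. a complex $\mathcal F=[\mathcal Q\to\mathcal P]$ of vector bundles in degrees $-1$ and $0$, whose generic fiber is a resolution of $\Omega^1_X(\log D)$,
3. an invertible sheaf $\mathcal N$ extending $\mathcal O_X(-D)$.

We make no assumption on the singularities of $\mathcal X$ or of its fibers. For example, the logarithmic differentials of a regular model with normal crossing boundary have such a resolution $\mathcal F$.

Let $L\bigwedge^p\mathcal F$ be the derived exterior power. Its term of degree $-q$ is the tensor product of the $q$-th divided power of $\mathcal Q$ with $\bigwedge^{p-q}\mathcal P$. Put $\Omega^p_{\mathfrak m}=\mathcal N\otimes L\bigwedge^p\mathcal F$. For a vector bundle $\mathcal E$ of rank $r$ on $\mathcal X$ with generic fiber $E$, we define
$$\lambda(\mathcal E)=\bigotimes_{p=0}^n\det R\Gamma(\mathcal X,\mathcal E\otimes\Omega^p_{\mathfrak m})^{(-1)^p},\qquad\bar\lambda(\mathcal E)=\lambda(\mathcal E)/\lambda(\mathcal O_{\mathcal X}^r).$$
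These are lattices in $\lambda(E)$ and $\bar\lambda(E)$. For a regular model with $D=\emptyset$, the lattice $\lambda(\mathcal O_{\mathcal X})$ is the determinant of the truncated derived de Rham cohomology, as in [FM]. For an invertible sheaf $\mathcal L$, put $\mathcal L(\mathbf z)=\bigotimes_x\operatorname{Nm}_{\bar x/R}(\mathcal L)^{n_x}$, where $\bar x$ is the closure of $x$.

**Theorem 2.** *Fix a presentation and a model of $(X,D)$. There are 1-cycles $C_{\mathfrak p}$ on the closed fibers $\mathcal X_{\mathfrak p}$, almost all zero, such that for every vector bundle $\mathcal E$ on $\mathcal X$,*
$$\alpha_E\bigl(\bar\lambda(\mathcal E)\bigr)=\prod_{\mathfrak p}\mathfrak p^{\deg(\det\mathcal E\cdot C_{\mathfrak p})}\cdot(\det\mathcal E)(\mathbf z).$$
*In particular, $\alpha_{\det E}^{-1}\alpha_E$ maps $\bar\lambda(\mathcal E)$ onto $\bar\lambda(\det\mathcal E)$.*

**Corollary.** *Let $\Lambda\subset\mathbb C$ be a subring. Let $E$ carry a small logarithmic connection, and let $V_\Lambda$ be a local system of projective $\Lambda$-modules with $V_\Lambda\otimes\mathbb C=V$. Then $\Gamma(E)\,\overline{\operatorname{per}}_E$ carries the lattices*
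$$\bar\lambda(\mathcal E),\qquad\det R\Gamma_c(U,V_\Lambda)/\det R\Gamma_c(U,\Lambda^r)$$
*to the relative position of the lattices*
$$\prod_{\mathfrak p}\mathfrak p^{\deg(\det\mathcal E\cdot C_{\mathfrak p})}(\det\mathcal E)(\mathbf z),\qquad(\det V_\Lambda)(\mathbf z).$$
*That is, the two pairs of lattices with their comparison maps are isomorphic.*

*Assume further that $\det\mathcal E$ has a basis which restricts to a basis of $\det V_\Lambda$. Then the first two lattices are free, and in any bases*
$$\overline{\operatorname{per}}_E\in R^\times\cdot\prod_i\det\Gamma(1+\nabla_i)^{-c_i}\cdot\Lambda^\times .$$

*Proof of Corollary.* Torsion isomorphisms are defined over $\Lambda$, so we apply Theorems 1 and 2. Under the last assumption, all the degrees vanish. $\square$

The connection need not extend to $\mathcal X$. If $R$ and $\Lambda$ are rings of integers, the period is determined up to algebraic units, including at the primes of bad reduction. If $R$ is the coordinate ring of a smooth curve, Theorem 2 gives the order of $\alpha$ at the degenerate fibers of a family.

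To prove Theorem 2, we show that each of the isomorphisms (2.1) and (2.2) fails to be integral only by a class of sheaves with supports of dimension at most $1$.

Let $W$ be an integral scheme of finite type over $R$. Put $\dim_RW=\dim W$ if $W$ lies in a closed fiber, and $\dim_RW=\dim W_k+1$ otherwise. For any $W$ of finite type, let $G_0(W)$ be the Grothendieck group of coherent sheaves. Let $\mathrm F_d$ be the subgroup generated by the sheaves whose supports have $\dim_R\le d$. Proper direct images preserve $\mathrm F_d$.

**Lemma 5.1.**

1. *For a vector bundle $\mathbb V\to W$ of rank $m$, the pull-back $G_0(W)\to G_0(\mathbb V)$ is bijective and maps $\mathrm F_d$ onto $\mathrm F_{d+m}$.*
2. *If $W=W_1\cup W_2$ with $W_1,W_2$ closed and $\dim_RW_2\le d$, then $G_0(W_1)/\mathrm F_d\simeq G_0(W)/\mathrm F_d$.*
3. *Let $\sigma$ be a section of $\mathbb V\to W$. Let $\mathcal K$ be a bounded complex of vector bundles on $\mathbb V$, exact outside a closed subset $\Sigma$ with $\dim_R\Sigma\le d$. Then the class of $\sigma^*\mathcal K$ in $G_0(\sigma^{-1}\Sigma)$ lies in $\mathrm F_{d-m}$.*

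*Proof.* (1) Bijectivity is the homotopy invariance of $G_0$. The assertion on $\mathrm F_d$ follows by induction on $d$, because Chow groups surject onto the graded pieces and the pull-back is surjective on Chow groups ([F, §§1.9, 20.1]).

(2) By the localization sequence, $G_0(W)/\mathrm F_d$ is the direct limit of the groups $G_0(W-T)$, over the closed subsets $T$ with $\dim_RT\le d$.

(3) We may replace $\mathcal K$ by a coherent sheaf $\mathcal G$ supported on $\Sigma$. Let $\mathcal I$ be the ideal of $\sigma(W)$. By deformation to the normal cone, the class of $L\sigma^*\mathcal G$ is the derived restriction of $\operatorname{gr}_{\mathcal I}\mathcal G$ to the zero section (cf. [KS, §2]). The class of $\operatorname{gr}_{\mathcal I}\mathcal G$ lies in $\mathrm F_dG_0(\mathbb V|_{\sigma^{-1}\Sigma})$. We conclude by (1). $\square$

Call a coherent sheaf *vertical* if its generic fiber is zero. The Grothendieck group of vertical sheaves on $\mathcal X$ is $G^v(\mathcal X)=\bigoplus_{\mathfrak p}G_0(\mathcal X_{\mathfrak p})$. For $t=(t_{\mathfrak p})\in G^v(\mathcal X)$, define a fractional ideal
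$$\mathfrak a_t(\mathcal E)=\prod_{\mathfrak p}\mathfrak p^{\chi(\mathcal E\otimes t_{\mathfrak p})-r\chi(t_{\mathfrak p})},$$
with Euler characteristics over $R/\mathfrak p$. If $t\in\mathrm F_1$, then $t_{\mathfrak p}$ is represented by a 1-cycle $C_{\mathfrak p}$ and a 0-cycle. By Riemann–Roch on integral curves, the exponent of $\mathfrak p$ is then $\deg(\det\mathcal E\cdot C_{\mathfrak p})$.

We say that an isomorphism between the generic fibers of two lattices depending on $\mathcal E$ is *good* if there is a $t\in\mathrm F_1G^v(\mathcal X)$ such that, for all $\mathcal E$, it carries the first lattice to $\mathfrak a_t(\mathcal E)$ times the second.

Consider a cut along $Y$. Denote the pairs $(X',D')$, $(X,D)$ and $(Y,D\cap Y)$ by the indices $l=1,2,3$, their dimensions by $n_l$, and their maps to $X$ by $g_l$. The index $3$ is omitted if $Y\subset D$ or $Y=\emptyset$. Let $\mathfrak m_2=\mathfrak m$ be a given model. For $l=1,3$, we choose models $\mathfrak m_l$ with the following properties.

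- **(M1)** The map $g_l$ extends to $\mathcal X_l\to\mathcal X$, and $\mathcal F_l$ is a vector bundle.
- **(M2)** The pull-back of forms extends to $g_l^*\mathcal P\to\mathcal F_l$.
- **(M3)** If the pair $l$ is one of the final pairs of the presentation, its form $\omega$ is a section of $\mathcal F_l$.

Such models exist. Start with the blowing-up of $\mathcal X$ along the closure of $Y$, or with that closure. A vector bundle on the generic fiber extends after a modification: extend it to a coherent sheaf and take the closure of the generic fiber in the Grassmannian of that sheaf. Finally, replace $\mathcal F_l$ by $a^{-1}\mathcal F_l$ for a suitable non-zero $a\in R$.

**Lemma 5.2.** *The isomorphism $\bar\lambda_{\mathfrak m}(\mathcal E)_k\simeq\bar\lambda_{\mathfrak m_1}(g_1^*\mathcal E)_k\otimes\bar\lambda_{\mathfrak m_3}(g_3^*\mathcal E)_k$ induced by (2.1) is good.*

*Proof.* Let $m$ be the rank of $\mathcal P$, let $\mathbb V\to\mathcal X$ be its total space, and let $\tau$ be the tautological section. Let $W$ run through the closed subsets of $\mathbb V$ with $\dim W_k\le m$. By Lemma 5.1 (2) and (1),
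$$\varinjlim_WG_0(W)/\mathrm F_{m+1}\simeq G^v(\mathbb V)/\mathrm F_{m+1}\simeq G^v(\mathcal X)/\mathrm F_1.\tag{5.1}$$

Let $\mathcal B=\bigoplus\mathcal B^p$ be a coherent graded $\bigwedge\mathcal P$-module. Its pull-back to $\mathbb V$ is a complex with differential $\tau\wedge$. If this complex is exact outside some $W$, it has a class $\kappa(\mathcal B)$ in the group (5.1). The class $\kappa$ is additive in exact sequences. For vertical $\mathcal B$, it is the class of
$$t(\mathcal B)=\sum_p(-1)^p[\mathcal B^p]\in G^v(\mathcal X).$$

Put $\mathcal B_{l,q}=\bigoplus_{p=0}^{n_l}R^qg_{l*}\Omega^p_{\mathfrak m_l}$. By (M2), these are graded $\bigwedge\mathcal P$-modules. By Lemma 2.1, they are vertical for $q\ne0$.

**Claim.** *For each $l$, the class $\kappa(\mathcal B_{l,0})$ is defined, and $\sum_q(-1)^q\kappa(\mathcal B_{l,q})=0$.*

*Proof of Claim.* Put $\mathbb V_l=\mathcal X_l\times_{\mathcal X}\mathbb V$, so that $\dim_R\mathbb V_l=n_l+m+1$. Let $\mathcal K_l$ be the total complex of $\Omega^0_{\mathfrak m_l}\to\dots\to\Omega^{n_l}_{\mathfrak m_l}$ on $\mathbb V_l$, with the maps $\tau\wedge$.

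For $l=1,3$, it is a twist of the Koszul complex of a section of $\mathcal F_l$. It is thus pulled back from a complex on the total space of $\mathcal F_l$ which is exact outside a subset of codimension $n_l$.

For $l=2$, it is a twist and shift of $L\bigwedge^n[\mathcal Q\oplus\mathcal O\to\mathcal P]$, where the map on $\mathcal O$ is $\tau$. It is thus pulled back from the universal such complex on the vector bundle $\mathcal Hom(\mathcal Q\oplus\mathcal O,\mathcal P)$. Where the universal map is injective on fibers, its cokernel has rank $n-1$, and the complex is exact. The complement of this locus has codimension $n$.

In each case, let $W_l\subset\mathbb V_l$ be the inverse image of the exceptional subset. By Lemma 5.1 (3), the class of $\mathcal K_l$ lies in $\mathrm F_{m+1}G_0(W_l)$.

We check that the image of $(W_l)_k$ in $\mathbb V_k$ has dimension at most $m$. For $l=2,3$, the scheme $(W_l)_k$ is a vector bundle of rank $m-n_l$ over $X_l$. For $l=1$ it agrees with $(W_2)_k$ outside $Y$. Near $y\in Y$, the map $\pi$ is étale locally the product of a blowing-up of $\mathbb A^c$ with $\mathbb A^{n-c}$. So a logarithmic covector at $y$ which vanishes at some point of $\pi^{-1}(y)$ has no component along $\mathbb A^{n-c}$. The part of the image over $Y$ therefore has dimension at most $(n-c)+(m-n)+c=m$.

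Hence the direct image of $\mathcal K_l$ on $\mathbb V$ has a class in (5.1), and this class is zero. The spectral sequence of the filtration by $p$ identifies it with the sum in the Claim. $\square$

The maps in Lemma 2.1 are linear for the generic fiber of $\bigwedge\mathcal P$. After multiplying them by a suitable non-zero element $a\in R$, they extend to a complex of graded $\bigwedge\mathcal P$-modules
$$\mathcal B_{1,0}\to\mathcal B_{2,0}\to\mathcal B_{3,0}.$$
Its cohomology modules $\mathcal H_l$ are vertical. Put
$$t=\sum_l(-1)^l\Bigl(t(\mathcal H_l)+\sum_{q\ne0}(-1)^qt(\mathcal B_{l,q})\Bigr).$$
By the Claim and the additivity of $\kappa$, we have $t\in\mathrm F_1$.

For a vertical sheaf $\mathcal T$, the lattice $\det R\Gamma(\mathcal X,\mathcal E\otimes\mathcal T)\subset k$ is $\prod\mathfrak p^{-\chi(\mathcal E\otimes\mathcal T_{\mathfrak p})}$. So, under the isomorphism defined by the multiplied maps, the two lattices in the lemma differ by $\mathfrak a_t(\mathcal E)^{\pm1}$. By (1.1), the multiplication by $a$ changes (2.1) by a power of $a$ which depends on $E$ only through $r$. This power cancels in $\bar\lambda$. $\square$

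**Lemma 5.3.** *Let $(X,D)$ carry a Morse function. Let $\mathfrak m$ be a model in which $\mathcal F$ is a vector bundle and $\omega$ is a section of $\mathcal F$. Then the isomorphism $\bar\lambda(\mathcal E)_k\simeq(\det\mathcal E)((-1)^nZ)_k$ induced by (2.2) is good.*

*Proof.* Let $\bar Z$ be the schematic closure of $Z$, which is finite and flat over $R$. Let $\mathcal K$ be the complex $(\Omega^\bullet_{\mathfrak m},\omega\wedge)$. The restriction $\mathcal K\to\Omega^n_{\mathfrak m}|_{\bar Z}[-n]$ is a quasi-isomorphism on the generic fiber. So its cone has a class $t\in G^v(\mathcal X)$.

Let $W$ be the union of $\bar Z$ and finitely many closed fibers, containing the zero locus of $\omega$. The class of $\mathcal K$ lies in $\mathrm F_1G_0(W)$ by Lemma 5.1 (3). The class of $\Omega^n_{\mathfrak m}|_{\bar Z}$ lies there since $\dim_R\bar Z=1$. By Lemma 5.1 (2), we have $t\in\mathrm F_1$. Finally,
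$$\det H^0(\bar Z,\mathcal E\otimes\Omega^n_{\mathfrak m})/\det H^0(\bar Z,\mathcal O^r\otimes\Omega^n_{\mathfrak m})=\operatorname{Nm}_{\bar Z/R}(\det\mathcal E).$$
Hence the two lattices differ by $\mathfrak a_t(\mathcal E)^{\pm1}$. $\square$

*Proof of Theorem 2.* If the presentation has no cut, insert the cut along $Y=\emptyset$. Starting from the given model, choose models satisfying (M1)–(M3) at each cut. By Lemmas 5.2 and 5.3, $\alpha$ is a composite of products of good isomorphisms. Push the corresponding classes forward to $\mathcal X$. They remain in $\mathrm F_1$, and by the projection formula they define the same ideals. Their sum gives the cycles $C_{\mathfrak p}$. The last assertion follows by applying the formula to $\mathcal E$ and to $\det\mathcal E$. $\square$

*Remark.* We note the limits of these results. Irregular singularities are not treated. The independence of the presentation in Corollary 1 is proved only for bundles which admit a logarithmic connection, although Theorem 2 holds for all bundles.

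The alternating product over the cohomological degrees cannot be dispensed with. Take the direct sum of $\mathbf 1$ and a rank one object with non-trivial monodromy, and multiply the two Betti structures by $c$ and $c^{-1}$. The determinant and the residues do not change, while the period of $H^{2n}_c$ is multiplied by $c^{\pm1}$.

## References

[An] G. W. Anderson, Local factorization of determinants of twisted DR cohomology groups, Compositio Math. 83 (1992).

[Ao] K. Aomoto, Les équations aux différences linéaires et les intégrales des fonctions multiformes, J. Fac. Sci. Univ. Tokyo 22 (1975).

[B1] A. Beilinson, Topological $\mathcal E$-factors, Pure Appl. Math. Q. 3 (2007).

[B2] A. Beilinson, $\mathcal E$-factors for the period determinants of curves, Fields Inst. Commun. 56 (2009); arXiv:0903.2674.

[C] T. A. Chapman, Topological invariance of Whitehead torsion, Amer. J. Math. 96 (1974).

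[D1] P. Deligne, Équations différentielles à points singuliers réguliers, Lecture Notes in Math. 163, 1970.

[D2] P. Deligne, Le déterminant de la cohomologie, Contemp. Math. 67 (1987).

[EF] D. Eriksson and G. Freixas i Montplet, The Deligne–Riemann–Roch isomorphism, arXiv:2509.05077.

[F] W. Fulton, Intersection theory, 2nd ed., Springer, 1998.

[FM] M. Flach and B. Morin, Compatibility of special value conjectures with the functional equation of zeta functions, Doc. Math. 26 (2021).

[G] M. Groechenig, Higher de Rham epsilon factors, arXiv:1807.03190.

[KM] F. Knudsen and D. Mumford, The projectivity of the moduli space of stable curves I, Math. Scand. 39 (1976).

[KS] K. Kato and T. Saito, On the conductor formula of Bloch, Publ. Math. IHÉS 100 (2004).

[LS] F. Loeser and C. Sabbah, Équations aux différences finies et déterminants d'intégrales de fonctions multiformes, Comment. Math. Helv. 66 (1991).

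[M] J. Milnor, Whitehead torsion, Bull. Amer. Math. Soc. 72 (1966).

[P] D. Patel, de Rham $\mathcal E$-factors, Invent. Math. 190 (2012).

[PS] C. Peters and J. Steenbrink, Mixed Hodge structures, Springer, 2008.

[ST] T. Saito and T. Terasoma, Determinant of period integrals, J. Amer. Math. Soc. 10 (1997). We follow the numbering of arXiv:alg-geom/9505027.

[T] T. Terasoma, A product formula for period integrals, Math. Ann. 298 (1994).

[Tu] V. Turaev, Euler structures, nonsingular vector fields, and torsions of Reidemeister type, Math. USSR-Izv. 34 (1990).

[V] A. Varchenko, The Euler beta-function, the Vandermonde determinant, Legendre's equation, and critical values of linear functions on a configuration of hyperplanes I, II, Math. USSR-Izv. 35 (1990), 36 (1991).
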